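\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}
\renewcommand{\subset}{\subseteq}
\newcommand{\sm}{\smallsetminus}

\newtheorem{mainresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Toughness and circles through countably many ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diestel asked in 2009 whether there is an integer $t$ with the following property: if deleting $tk$ vertices from a locally finite graph never leaves more than $k$ infinite components, then its Freudenthal compactification contains a circle through all its ends. We show that the answer is yes for graphs with at least two and at most countably many ends.

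More generally, in an arbitrary connected locally finite graph, a countable closed set of at least two ends lies on a circle as soon as it satisfies the corresponding toughness condition. With $t=1$ this condition is necessary. The question for uncountable sets of ends remains open.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A \emph{circle} of a connected locally finite graph $G$ is a homeomorphic image of $S^1$ in its Freudenthal compactification $|G|$. A \emph{Hamilton circle} is one that contains all the vertices, and hence all the ends, of~$G$. In his survey~\cite{Survey}, Diestel poses two infinite analogues of Chv\'atal's toughness conjecture~\cite{Chvatal}. The first asks whether every sufficiently tough locally finite graph has a Hamilton circle. The second asks for `hamiltonicity for ends'.

To state it, call a set $\Psi$ of ends of $G$ \emph{$t$-tough} if, for every integer $k\ge1$ and every set $S$ of at most $tk$ vertices, the ends in $\Psi$ live in at most $k$ components of $G-S$. Every set of ends that lies on a circle is $1$-tough, because deleting $k$ vertices breaks a circle into at most $k$ pieces. Diestel notes that the converse fails, and he asks whether there is an integer $t$ such that $|G|$ contains a circle through all the ends of $G$ whenever they form a $t$-tough set. As the ray shows, one has to assume that $G$ has at least two ends. We answer this question for graphs with countably many ends:

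\begin{mainresult}\label{main}
Let $G$ be a connected locally finite graph with at least two and at most countably many ends. If the set of all its ends is $10^{20}$-tough, then $|G|$ contains a circle through all the ends of~$G$.
\end{mainresult}

The constant, which we have not tried to optimise, does not depend on the degrees of the vertices, on the degrees of the ends, or on the Cantor--Bendixson rank of the end space. The ends on a circle always form a closed set, and Theorem~\ref{main} extends to countable closed sets of ends in arbitrary locally finite graphs:

\begin{mainresult}\label{closed}
Let $G$ be any connected locally finite graph, and let $\Psi$ be a countable closed set of at least two ends of $G$. If $\Psi$ is $10^{20}$-tough, then $|G|$ contains a circle whose set of ends is~$\Psi$.
\end{mainresult}

So, up to a constant factor, toughness decides which countable closed sets of ends lie on a circle. Our results fall short of a full answer to Diestel's question, since we do not obtain a circle through uncountably many ends. We explain at the end of the paper where countability is used.

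Hamilton circles are known to exist in squares of $2$-connected graphs~\cite{Square}, in certain planar graphs~\cite{CWY}, and in connected, locally connected claw-free graphs~\cite{HLP,Heuer}. Closest to our setting is the work of Lehner~\cite{Lehner}, who uses end-faithful tree packings to find Hamilton circles in line graphs of highly edge-connected graphs, also under a restriction on the number of ends. We know of no earlier result in which toughness alone yields a circle through prescribed ends. A proof of Chv\'atal's conjecture for finite graphs has been announced in~\cite{FiniteProof}; we do not use it.

There are two obstacles. First, compactness arguments produce closed curves that may visit an end many times; compare the Hamilton curves of K\"undgen, Li and Thomassen~\cite{KLT}. To avoid this one has to join up strands of the curve by finite paths. Second, examples like those of Aharoni and Thomassen~\cite{AT} show that such finite paths may be forced to cut off infinite parts of the graph, whose ends must still be visited.

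We therefore do not fix the finite paths at once. We first arrange almost all of the graph into \emph{hubs}, which the curve will enter a bounded number of times, and \emph{pockets}, each of which depends on only one hub. Once the finite paths have been chosen, every end in a pocket is either picked up by a path that happens to pass through the pocket or handed over to its hub.

This paper has five further sections. Section~\ref{sec:finite} collects finite tools, which we use in Section~\ref{sec:degree} to pass to a subgraph of bounded degree. In Section~\ref{sec:chains} we show how boundedly many finite paths can be made to pick up ends. Hubs and pockets are constructed in Section~\ref{sec:scaffolds}, and Section~\ref{sec:circles} contains the proofs of both theorems.

We follow the terminology of~\cite{Book}. For a vertex set $U$ we write $\delta(U)$ for the set of edges leaving $U$, and $N(U)$ for its neighbourhood. The constants
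\[
C=2\cdot10^4,\qquad C'=5\cdot10^{10},\qquad T=10^{18}
\]
are fixed throughout. They satisfy $C'\ge100(C+1)C$ and $T/4\ge100(2C+1)C'$.

\section{Toughness and subcubic networks}\label{sec:finite}

\noindent In this section $Q$ is a finite loopless multigraph and $A$ is a set of at least two of its vertices. A set $U\subset V(Q)$ \emph{splits} $A$ if both $U$ and its complement meet $A$. The set $A$ is \emph{$k$-edge-connected} in $Q$ if $|\delta(U)|\ge k$ for all such $U$.

Our first lemma is a variant of the rounding theorem of Lau, Naor, Salavatipour and Singh~\cite{LNSS}, and we follow their proof. Rounding at a lower threshold brings the degrees down to three.

\begin{lemma}\label{round}
Let $k\in\mathbb N$. Suppose that $x\colon E(Q)\to[0,1]$ satisfies $x(\delta(U))\ge k$ for all $U$ splitting $A$, and $x(\delta(v))\le1/9$ for all $v\notin A$. Then $Q$ has a subgraph in which $A$ is $k$-edge-connected and all vertices outside $A$ have degree at most~$3$.
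\end{lemma}

\begin{proof}
We maintain a set $F$ of chosen edges, a set $E'$ of undecided edges, and a set $R\subset V(Q)\sm A$ of vertices incident with no edge in $F$, such that the system
\[
y\in[0,1]^{E'},\qquad y(\delta(U))\ge k-|\delta(U)\cap F|\ \ (U\text{ splits }A),\qquad y(\delta(v))\le\tfrac19\ \ (v\in R)
\]
has a solution. Initially $F=\emptyset$, $E'=E(Q)$ and $R=V(Q)\sm A$. Let $y$ be an extreme solution. If $y_e=0$ for some $e$, discard $e$. If $y_e\ge1/8$, then $e$ has no endvertex in $R$, and we move it to $F$. If some $v\in R$ has at most three undecided edges, remove it from $R$. These steps keep the system solvable, and when $E'$ is empty, $F$ is as desired. It remains to show that some step applies while $E'\ne\emptyset$.

Suppose not. Jain's uncrossing argument~\cite{Jain}, in the form used in~\cite{LNSS}, gives a laminar family $\mathcal L$ of sets and a set $R'\subset R$ with the following properties: their constraints are tight, the incidence vectors in $\mathbb R^{E'}$ of their cuts are linearly independent, and $|\mathcal L|+|R'|=|E'|$. As the vertices in $R'$ have at least four undecided edges each, $\mathcal L$ is non-empty.

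Let every undecided edge give one token to each endvertex. The vertices in $R'$ keep two tokens each. All other tokens at a vertex go to the smallest member of $\mathcal L$ containing it, if there is one. Thus every vertex in $R'$ gives away at least two, and at least half, of its tokens.

We show by induction that each $L\in\mathcal L$ can keep two tokens and pass two on to its parent. If $L$ is minimal, then more than eight undecided edges leave it, since $y(\delta(L))$ is a positive integer. So $L$ receives at least four tokens. This is also true if $L$ has at least two children. If $L$ has exactly one child $L'$, then the cuts of $L$ and $L'$ are distinct in $E'$ and have integral weights, so they differ in at least two undecided edges. Both have an endvertex in $L\sm L'$, so $L$ receives at least two tokens besides those from $L'$. Altogether there are more than $2|R'|+2|\mathcal L|=2|E'|$ tokens, a contradiction.
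\end{proof}

Toughness supplies the weights that this lemma needs. We obtain them by growing moats around $A$, as in~\cite{AKR}.

\begin{lemma}\label{tough}
Let $Q$ be connected and $A$ independent. Suppose that $|U|\ge36kc$ whenever $U\subset V(Q)\sm A$ is such that $A$ meets $c\ge2$ components of $Q-U$. Then the conclusion of Lemma~\ref{round} holds.
\end{lemma}

\begin{proof}
Put $\tau=36k$. Let $w\ge0$ be any vertex weighting that vanishes on $A$, and let the length of a path be the total weight of its vertices. Write $h(v)$ for the least length of an $A$--$v$ path. For $r>0$, let $n(r)$ be the number of components of the graph on $A$ in which two vertices are adjacent if they have distance less than $r$. Put
\[
U_r=\{\,v : h(v)-w(v)<r/2\le h(v)\,\}.
\]
Along a path in $Q-U_r$ that starts in $A$ we always have $h<r/2$. So the vertices of $A$ nearest to two consecutive vertices on this path have distance less than $r$. Hence $A$ meets at least $n(r)$ components of $Q-U_r$, and $n(r)-1\le|U_r|/\tau$. A minimum spanning tree for the distances on $A$ therefore has length
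\[
\int_0^\infty(n(r)-1)\,dr\le\frac2\tau\sum_vw(v).
\]
The union of the corresponding paths is a connected subgraph $K$ that contains $A$ and satisfies $\sum_vw(v)\deg_K(v)\le\frac4\tau\sum_vw(v)$.

By the minimax theorem, there is a random connected subgraph $K$ containing $A$ in which every vertex outside $A$ has expected degree at most $4/\tau$. Apply Lemma~\ref{round} with $x_e=k\cdot\Pr[e\in K]$; note that $x\le1/9$ as $A$ is independent.
\end{proof}

A \emph{$k$-wiring} of $A$ is a set of internally disjoint $A$-paths, its \emph{wires}, which form a multigraph on $A$ with $k$ edge-disjoint spanning trees when read as edges.

\begin{theorem}[West and Wu~\cite{WestWu}]\label{ww}
If $A$ is $10k$-edge-connected in $Q$, then there are edge-disjoint $A$-paths in $Q$ which, read as edges, form $k$ edge-disjoint connected spanning multigraphs on~$A$.
\end{theorem}

\begin{corollary}\label{wiring}
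The set $A$ has a $k$-wiring in each of the following cases:
\begin{enumerate}
\item $A$ is $10k$-edge-connected and all other vertices have degree at most $3$;
\item $A$ is $630k$-edge-connected and all other vertices have degree at most $7$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), edge-disjoint $A$-paths are internally disjoint. Case (ii) reduces to (i) by Lemma~\ref{round} with $x\equiv1/63$.
\end{proof}

\section{Subgraphs of bounded degree}\label{sec:degree}

\noindent The aim of this section is to replace toughness with a condition on edge cuts:

\begin{theorem}\label{sparse}
Let $G$ be as in Theorem~\ref{main}. Then $G$ has a connected subgraph $H$ of maximum degree at most $7$, with a distinguished set of edges called \emph{strong}, such that:
\begin{enumerate}
\item every vertex is incident with at most three strong edges;
\item every finite cut of $H$ with two infinite sides contains at least $T$ strong edges;
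\item every end of $G$ includes exactly one end of $H$.
\end{enumerate}
\end{theorem}

We need a standard consequence of Menger's theorem. Thomassen~\cite{Thomassen} uses the edge analogue in a similar way.

\begin{lemma}\label{funnel}
Let $\omega$ be an end of a connected locally finite graph, and let $S$ be a non-empty finite vertex set. Then $\omega$ lives in a connected vertex set $D$ such that $D$ avoids $S$, the set $N(D)$ is finite, and the vertices of $N(D)$ start disjoint rays in $\omega$ that otherwise lie in~$D$.
\end{lemma}

\begin{proof}
Let $N_0$ be a smallest vertex set whose deletion leaves $\omega$ in a component $D_0$ that avoids $S$. Define $N_{i+1}$ and $D_{i+1}$ in the same way, with $S$ replaced by $N_i\cup N(N_i)$. By the minimality of $N_i$, there are $|N_i|$ disjoint $N_i$--$N_{i+1}$ paths. Concatenating these paths gives the rays required for $D=D_0$.
\end{proof}

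\begin{proof}[Proof of Theorem~\ref{sparse}]
Let $S$ be a finite vertex set such that $G-S$ has at least two components, all infinite. Contracting these components to a set $A$ of vertices, and keeping parallel edges, gives a multigraph to which Lemma~\ref{tough} applies with $k=T$. Indeed, a set whose deletion leaves $c\ge2$ infinite components has more than $10^{20}(c-1)\ge36Tc$ vertices.

Let $S$ exhaust $V(G)$. By compactness we obtain a subgraph $G'\subset G$ of maximum degree at most $3$ that has at least $T$ edges in every finite cut of $G$ with two infinite sides. This remains true when we delete the finite components of $G'$: those that meet a given finite cut can be moved to one of its sides. So we may assume that $G'$ has no finite components. Its edges will be the strong edges.

Next we define finite sets $S_0\subset S_1\subset\cdots$ exhausting $V(G)$, where $S_0$ separates two ends. Fix an enumeration of the ends. Given $S_n$, apply Lemma~\ref{funnel} repeatedly, each time to the first end not living in one of the sets $D$ found so far, and to the union of $S_n$ with the neighbourhoods of those sets. As the end space is countable and compact, this stops. We obtain a finite family $\mathcal D_n$ of disjoint, pairwise non-adjacent sets that contain all but finitely many vertices.

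For $D\in\mathcal D_n$, let $N'(D)\neq\emptyset$ be the set of vertices in $N(D)$ that send a strong edge to $D$. Consider the rays from Lemma~\ref{funnel} that start in $N'(D)$, and join one of them to each of the others by disjoint paths in $D$. With suitable initial segments of the rays, these paths form a finite connected graph $A_D$. In $A_D$ the vertices of $N'(D)$ have degree at most $1$, and all others lie in $D$ and have degree at most $4$. Choose $S_{n+1}$ to contain the graphs $A_D$ for $D\in\mathcal D_n$, all vertices outside $\bigcup\mathcal D_n$, and all the neighbours of these. Then graphs $A_D$ from different levels are disjoint.

Let $H$ be the union of $G'$ and all the $A_D$. It has maximum degree at most $7$ and no finite components. Every edge of $H$ entering some $D\in\mathcal D_n$ starts in $N'(D)$. Hence a ray of $H$ in an end $\omega$ of $G$ meets, for all large $n$, the graph $A_D$ for the set $D\in\mathcal D_n$ in which $\omega$ lives. In particular, any two such rays are equivalent in $H$.

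Now partition $V(H)$ into two sets that both contain a ray and are joined by only finitely many edges of $H$. For large $n$, each $A_D$ with $D\in\mathcal D_n$ lies on one side, and both sides occur. Put every such $D$ on the side of its $A_D$, and distribute the other vertices of $G-H$ arbitrarily. This gives a finite cut of $G$ with two infinite sides, all of whose strong edges cross the original partition. So there are at least $T$ such edges. It follows that $H$ is connected and satisfies~(ii).

Finally, every end of $G$ lies in the closure of the vertex set of the connected graph $H$. By the star-comb lemma, it contains a ray of $H$.
\end{proof}

By (iii), the inclusion $H\subset G$ extends to a continuous injection $|H|\to|G|$ whose image contains all the ends. So it suffices to find a circle through all the ends of $H$. Until Theorem~\ref{main} has been proved, we work in this fixed graph~$H$.

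\section{Cells and chains}\label{sec:chains}

\noindent A \emph{region} is an infinite set $X\subset V(H)$ for which $\delta(X)$ is finite. We write $d(X)$ for the number of strong edges in $\delta(X)$. Then $d(X)\ge T$ unless $X$ is cofinite. A path or ray is \emph{strong} if all its edges are.

A region is a \emph{$k$-cell} if each of its partitions into two infinite sets is crossed by at least $k$ strong edges. A $k$-cell remains one when finitely many vertices are added. A finite union of $k$-cells with infinite intersection is again a $k$-cell.

The \emph{ports} of a region $Y$ are the endvertices in $Y$ of the strong edges in $\delta(Y)$. We call $Y$ a \emph{node} if it is a $(T/4)$-cell, distinct strong edges in $\delta(Y)$ have distinct ports, and the ports start disjoint strong rays in $Y$. These rays show that, for a node $Y$ and finite $F\subset Y$,
\begin{equation}\label{slide}
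\text{$F$ sends at least as many strong edges to $Y\sm F$ as it contains ports.}
\end{equation}
So if a partition has all but finitely many vertices of $Y$ on one side, we can move the rest of $Y$ to that side without increasing the number of strong edges that cross it.

\begin{lemma}\label{nodes}
For every region $X$ and every finite set $S$, there are finitely many disjoint nodes in $X\sm S$ that contain all but finitely many vertices of~$X$.
\end{lemma}

\begin{proof}
Among all finite families of disjoint regions in $X\sm S$ that contain all but finitely many vertices of $X$, choose one for which $\sum_Y(d(Y)-T/2)$ is least. This is possible, since the sum is an integer and at least $-T/2$.

Let $Y$ be a member of this family. Splitting $Y$ into two regions joined by $c$ strong edges changes the sum by $2c-T/2$. Hence $Y$ is a $(T/4)$-cell. Moreover, $d(Y\sm F)\ge d(Y)$ for every finite $F\subset Y$. By Menger's theorem, the strong edges in $\delta(Y)$ therefore extend to edge-disjoint strong paths that leave any given finite subset of $Y$. Inside that subset the paths are disjoint, as no vertex has four strong edges. Compactness yields the required rays.
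\end{proof}

A \emph{$k$-chain} from $x$ to $y$ is a finite sequence of disjoint sets $Z_1,\dots,Z_n$ with vertices $x_i,y_i\in Z_i$ such that $x_1=x$ and $y_n=y$, each $y_i$ with $i<n$ is adjacent to $x_{i+1}$, and each $Z_i$ is either a single vertex or a $k$-cell in which $x_i$ and $y_i$ start disjoint strong rays. Thus, a chain is a path in which some vertices have been replaced with cells. A family of sets or chains \emph{almost covers} $X$ if it contains all but finitely many vertices of~$X$.

The main result of this section says that a bounded number of paths can be thickened to chains that pick up all the ends of a cell. Its proof resembles the classical construction of non-separating paths by rerouting.

\begin{lemma}\label{thicken}
Let $m\ge1$ and $1\le k\le T/4$, and let $K$ be a $100(m+1)k$-cell. Let $\mathcal P$ be a set of at most $m$ disjoint finite paths in $H[K]$.
\begin{enumerate}
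\item Suppose that $\mathcal P\ne\emptyset$, and that the endvertices of its paths start $2|\mathcal P|$ disjoint strong rays in $K$. Then the paths can be replaced with disjoint $k$-chains in $K$, with the same endvertices, that almost cover~$K$.
\item Suppose that $W\subset K$ is a node that avoids the paths. Then the paths can be replaced with disjoint $k$-chains in $K$, with the same endvertices, and $W$ can be extended to a $k$-cell $W^+\subset K$ avoiding these chains, so that $W^+$ and the chains together almost cover~$K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), suppose first that $Z=K\sm V(\bigcup\mathcal P)$ is a $k$-cell. Each of the given rays has a last vertex on $\bigcup\mathcal P$, and two of these last vertices lie on the same path. Replace the part of this path strictly between them with $Z$, entered and left along the two rays. This proves (i). So in case (i) we assume from now on that $Z$ is not a $k$-cell.

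By Lemma~\ref{nodes}, we can almost cover $K$ by finitely many disjoint nodes that avoid $\bigcup\mathcal P$. In case (ii) we let $W$ be one of them. We may assume that there are at least two. Contract these nodes in the graph formed by the strong edges of $H[K]$. By Corollary~\ref{wiring}~(i), they have a $10(m+1)k$-wiring. We view its wires as disjoint strong paths between ports.

A \emph{cluster} consists of some of our nodes together with some wires between them that form a $k$-edge-connected multigraph; a single node is a cluster too. We identify a cluster with the set of vertices in its nodes and wires. This set is a $k$-cell. Indeed, a partition crossed by fewer than $k$ strong edges has each node almost entirely on one side, and by~\eqref{slide} we may assume that it splits no node. Then all the nodes lie on the same side.

A \emph{route} is a sequence of disjoint \emph{links}, consecutive ones joined by an edge. A link is one of the following:
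\begin{itemize}
\item a vertex of $K$ outside the nodes;
\item a subpath of the interior of a wire, traversed from one end to the other;
\item a cluster, entered and left at two distinct ports along the wires at these ports.
\end{itemize}
Every route yields a $k$-chain. A \emph{system} is a set of disjoint routes with the same endvertices as the paths in $\mathcal P$. In case (ii), a system also specifies a cluster $W^+$ that includes $W$ and avoids the routes. The paths in $\mathcal P$ form a system, with $W^+=W$ in case (ii). We make two observations about systems.

First, suppose that some nodes are not used by a system. Call a wire \emph{free} if it joins two unused nodes and avoids the routes. Split the set of unused nodes repeatedly along cuts with fewer than $k$ free wires. We end up with some number $p$ of clusters, joined by fewer than $kp$ free wires in total. So
\begin{equation}\label{few}
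\text{fewer than $2k$ free wires leave one of these clusters, $D$ say.}
\end{equation}
This cluster avoids the system. If a wire leaving $D$ meets a route, we say that it \emph{lands} on the link that contains its first vertex on a route. At most one wire lands on a link that is not a cluster.

Second, suppose that two wires from $D$ land on distinct links $L$ and $L'$ of the same route. Then we can replace the links between $L$ and $L'$ with at most three links: the cluster $D$, and the inner parts of the two wires up to where they land. For this we may have to adjust $L$ and $L'$. If $L$ is a subpath of the wire, and the route enters it at the landing vertex, we shorten $L$ to this vertex. If $L$ is a cluster, we now leave it at the port where the wire lands. This is not the port at which the route enters $L$, as otherwise the wire would have met the route earlier. We treat $L'$ symmetrically.

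In case (i), apply these observations to the system $\mathcal P$. As $Z$ is not a $k$-cell, we have $p\ge2$, so at least $10(m+1)k$ wires leave $D$. By~\eqref{few}, more than $m$ of them land, and two land on the same path. Hence there are systems in which some link is a cluster. In case (i) we consider only such systems.

Now choose a system with as few links as possible and, subject to this, using as many nodes as possible. We are done if it uses all the nodes. Suppose that it does not, and let $D$ be as in~\eqref{few}. Since some node is used, at least $10(m+1)k$ wires leave~$D$.

By our second observation, the links on which these wires land lie among five consecutive links of each route. Fewer than $k$ of the wires land on any one cluster, as otherwise we could add them and $D$ to that cluster. For the same reason, fewer than $k$ of them reach $W^+$ without landing. All the other wires leaving $D$ are free. So fewer than $5mk+k+2k$ wires leave $D$, a contradiction.
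\end{proof}

\section{Hubs and pockets}\label{sec:scaffolds}

\noindent A finite path may enter a node many times, so Lemma~\ref{thicken} cannot be applied to nodes directly. In this section we show that a node can be thinned out so that every path enters the relevant sets only a bounded number of times.

Let $Y$ be a node. A \emph{scaffold} of $Y$ consists of a spanning subgraph $J$ of $H[Y]$ and finitely many disjoint regions in $Y$ that almost cover it. These regions are called \emph{hubs} and \emph{pockets}, and there has to be at least one hub. Writing $J^+$ for $J$ together with the strong edges in $\delta(Y)$, we require the following:
\begin{enumerate}[label={\normalfont(S\arabic*)}]
\item Every hub $W$ is a node with $H[W]\subset J$. At most $2C$ edges of $J^+$ leave $W$, and they are strong.
\item Fewer than $4C$ edges of $J^+$ leave any pocket $\Sigma$. Moreover, $\Sigma$ has a \emph{parent}, a hub $W$ such that fewer than $2C$ strong edges of $H$ join $\Sigma$ to $V(H)\sm(\Sigma\cup W)$.
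\item If a partition of $Y$ is crossed by $c<C$ edges of $J$, then one of its two sides, the \emph{small} side, contains at most $c$ ports of $Y$ and only finitely many vertices from hubs.
\item Any two sets of two ports of $Y$ are joined by two disjoint paths in $J$.
\end{enumerate}

\begin{theorem}\label{scaffold}
Every node with infinite complement has a scaffold.
\end{theorem}

\begin{proof}
Fix an enumeration of the ends of $H$. Given a node $Y$ with infinite complement, we shall construct a scaffold of $Y$ from scaffolds of nodes $Z\subset Y$ in which the first end of $Y$ does not live. This suffices. For if some $Y$ had no scaffold, we would obtain a decreasing sequence of nodes whose first ends have strictly increasing indices. But by compactness some end lives in all these nodes, and its index bounds those indices.

Let $N$ be the set of ports of $Y$, so that $|N|\ge T$. Any two subsets of $N$ of the same size $j\le C$ are joined by $j$ disjoint paths in $H[Y]$. Indeed, deleting fewer than $j$ vertices from $H[Y]$ leaves exactly one infinite component, as $7C<T/4$. Each of the two subsets has a port whose ray avoids the deleted vertices, and which therefore lies in that component. Let $A\subset H[Y]$ be a finite graph that contains such paths for all choices of the two subsets.

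By Lemma~\ref{nodes}, we can almost cover $Y$ by finitely many disjoint nodes in $Y\sm V(A)$. We call them the \emph{subnodes}. Let $W$ be the subnode in which the first end of $Y$ lives. Obtain the finite multigraph $Q$ from $H[Y]$ by deleting all edges that leave a subnode and are not strong, and then contracting the subnodes. Note that $A\subset Q$.

Every set $U\subset V(Q)$ with $W\in U$ satisfies $|\delta_Q(U)|+|N\cap U|\ge2C$. If some subnode lies outside $U$, this holds because $Y$ is a $(T/4)$-cell. Otherwise, \eqref{slide} gives $|\delta_Q(U)|\ge|N\sm U|$. By Menger's theorem, $Q$ therefore contains $2C$ edge-disjoint paths from $W$ to distinct ports in $N$. Obtain $Q'$ from $Q$ by deleting all edges at $W$ that do not lie on these paths.

For $U\subset V(Q-W)$ put
\[
\varphi(U)=|\delta_{Q-W}(U)|+|N\cap U|.
\]
Call a subnode \emph{weak} if it lies in some such set $U$ with $\varphi(U)<2C$. Cover the weak subnodes by such sets, choosing their total size as small as possible. Since
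\[
\varphi(U\sm U')+\varphi(U'\sm U)\le\varphi(U)+\varphi(U'),
\]
the chosen sets are disjoint. Each of them contains a subnode, and all the subnodes it contains are weak. The corresponding subsets of $Y$ will be pockets with parent $W$, and $W$ will be a hub.

For every subnode $Z\ne W$ that is not weak, take a scaffold of $Z$, with graph $J_Z$ say, and add its hubs and pockets to ours. For all the other subnodes $Z$, including $W$, put $J_Z=H[Z]$. Let $J$ consist of the edges of $Q'$ and of all the graphs $J_Z$.

Our hubs and pockets are disjoint and almost cover $Y$. Conditions (S1) and (S2) hold for $W$ and the new pockets by the definitions of $Q'$ and $\varphi$. They carry over to the other hubs and pockets, because all edges of $J^+$ leaving a subnode are strong. Condition (S4) holds as $A\subset J$.

To verify (S3), consider a partition of $Y$ crossed by $c<C$ edges of $J$. In each subnode $Z$ it is crossed by some number $c_Z<C$ of edges of $J_Z$. One side of $Z$ contains at most $c_Z$ ports of $Z$ and only finitely many vertices from hubs. This follows from (S3) for $Z$ if $Z\ne W$ is not weak, and from~\eqref{slide} and the fact that $Z$ is a $(T/4)$-cell otherwise. Move this side of $Z$ to the other side of the partition, for one subnode after another. These moves do not increase the number of crossing edges. They affect no vertex of $N$ and only finitely many vertices from hubs.

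We are left with a cut of $Q'$ with at most $c$ edges. By the choice of $A$, one of its sides, $U$ say, contains at most $c$ vertices of $N$. Then $|\delta_{Q'}(U)|+|N\cap U|<2C$, so our $2C$ paths show that $W\notin U$. Now $\varphi(U)<2C$, so all subnodes in $U$ are weak, and they include no hubs. Hence the corresponding side of the original partition is small.
\end{proof}

\section{Circles through ends}\label{sec:circles}

\noindent We shall obtain our circle by refining chains. The following lemma is the refinement step. It is essential that the cells it produces are as highly connected as the cell it starts from.

\begin{lemma}\label{refine}
Let $X$ be a $C$-cell in which $x$ and $y$ start disjoint strong rays, and let $S$ be finite. Then there is a $C$-chain in $X$ from $x$ to $y$ that almost covers $X$ and whose cells avoid~$S$.
\end{lemma}

\begin{proof}
We may assume that $S$ contains $x$ and $y$ and separates two ends of $H$. Then no node avoiding $S$ is cofinite. Almost cover $X$ by finitely many disjoint nodes in $X\sm S$, and choose a scaffold for each of them. Obtain $J$ from $H[X]$ by deleting all edges that leave one of these nodes and are not strong, and replacing the graph on each node with the graph of its scaffold. Let $W_1,\dots,W_r$ be all the hubs. We claim:
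\begin{enumerate}[label={\normalfont(\alph*)}]
\item If a partition of $X$ is crossed by fewer than $C$ edges of $J$, then one of its sides contains only finitely many vertices from hubs.
\item For every vertex $v$, some component of $J-v$ contains all but finitely many vertices from hubs, and this component contains $x$ or $y$.
\end{enumerate}

For (a), move the small side of each node to the other side of the partition, as in the proof of Theorem~\ref{scaffold}. The new partition splits no node and is crossed by fewer than $C$ strong edges of $H$. As $X$ is a $C$-cell, all the nodes now lie on the same side, and (a) follows.

For (b), note that $v$ has degree at most $7$. So by (a), some component $K$ of $J-v$ contains all but finitely many vertices from hubs. By (S3), it contains all but at most seven ports of each node. Follow the two strong rays from $x$ and $y$ until they first enter a node. By (S4), we can extend these two paths to disjoint paths in $J$ that end in $K$. One of them avoids $v$, which proves~(b).

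Our next aim is to find an $x$--$y$ path in $J$ that meets every hub. For each $i$, apply Lemma~\ref{funnel} to an end living in $W_i$ to obtain a set $D_i$ with $D_i\cup N(D_i)\subset W_i$. Obtain $J^\circ$ from $J$ by replacing each $D_i$ with a vertex $a_i$, joined by single edges to $N(D_i)$, and put $A=\{a_1,\dots,a_r\}$. By (a), it takes at least $C/7>630\cdot4$ edges of $J^\circ$ to separate two vertices of $A$. By Menger's theorem, some finite subgraph of $J^\circ$ has this property too. So $A$ has a $4$-wiring by Corollary~\ref{wiring}~(ii). If $r=1$, we take the empty wiring.

By (b) and Menger's theorem, $J^\circ$ contains an $x$--$A$ path and a $y$--$A$ path that are disjoint outside $A$. If one of them meets the interior of a wire, reroute it from the first such vertex along that wire to $A$. If both first meet the same wire, send them away from each other. This destroys at most two wires, so two of the four spanning trees survive.

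Take our two paths, all the wires of the first surviving tree, and a set of wires from the second tree that makes all degrees in $A$ even. Add an auxiliary edge $xy$. We obtain a finite connected graph $M$ in which the vertices in $A$ have even degree and all others have degree $2$.

We now eliminate the vertices $a_i$ by splitting off edges along rays, as in~\cite{Thomassen}. The current neighbours of $a_i$ in $M$ start disjoint equivalent rays into $D_i$ that otherwise avoid $M$. Call two such neighbours \emph{close} if some path in $D_i$ that avoids $M$ joins their rays and meets none of the other rays. As the rays are equivalent, closeness defines a connected graph on the neighbours of $a_i$.

Suppose that $a_i$ has degree at least $4$. Every component of $M-a_i$ contains an even number of its neighbours, and the pairs that are the only neighbours in their component are disjoint. So there is a close pair $u,v$ that is not of this kind. Replace the edges $ua_i$ and $va_i$ with a $u$--$v$ path through $D_i$ that avoids $M$ and the other rays. Then $M$ remains connected. Once $a_i$ has degree $2$, replace it in the same way. In the end $M$ is a cycle. Deleting the auxiliary edge leaves an $x$--$y$ path $P\subset J$ that meets every hub.

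It remains to thicken $P$. Let $\Sigma$ be a pocket, with parent $W$ say. Then $\Sigma\cup W$ is a $(T/4)$-cell. To see this, consider a partition of it into two infinite sets that is crossed by fewer than $T/4$ strong edges. As $W$ is a node, by~\eqref{slide} we may assume that it lies on one side. The other side is a region in $\Sigma$ and is left by at least $T$ strong edges. By (S2), more than $T-2C$ of these cross the partition, a contradiction.

By (S2), the path $P$ has at most $2C$ maximal subpaths in $\Sigma$. Apply Lemma~\ref{thicken}~(ii) to these subpaths and $\Sigma\cup W$, with $m=2C$ and $k=C'$. This replaces the subpaths with chains in $\Sigma$ and extends $W$ to a $C'$-cell $W^+_\Sigma\subset\Sigma\cup W$. Do this for all pockets.

For each hub $W$, let $W^*$ be the union of $W$ and the sets $W^+_\Sigma$ for all pockets $\Sigma$ with parent $W$. The sets $W^*$ are disjoint $C'$-cells. The chain constructed so far meets $W^*$ precisely in the maximal subpaths of $P$ in $W$. There is at least one such subpath, and by (S1) there are at most $C$. Their endvertices are distinct ports of $W$, so they start disjoint strong rays in $W$. Apply Lemma~\ref{thicken}~(i) to these subpaths and $W^*$, with $m=k=C$.

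The result is a $C$-chain from $x$ to $y$. It almost covers all hubs and pockets, and hence $X$. Its cells lie in the nodes chosen at the start, so they avoid~$S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{nodes}, we can almost cover $V(H)$ by finitely many disjoint nodes, at least two of them. By Theorem~\ref{sparse}~(ii), some strong path joins two of these nodes, and it extends to a strong double ray. Let $xy$ be an edge of this double ray. Then $V(H)$ is a $C$-cell in which $x$ and $y$ start disjoint strong rays.

Let $S_1\subset S_2\subset\cdots$ be finite sets exhausting $V(H)$. Start with the chain from $x$ to $y$ whose only cell is $V(H)$. In step $n$, apply Lemma~\ref{refine} to each cell of the current chain. This replaces the cell with a chain whose cells avoid $S_n$ as well as the two vertices at which the old cell was entered and left. Every end of $H$ lives in a cell of each of the resulting chains.

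We parametrise this construction by $S^1$. Divide $S^1$ into two closed arcs, one for the edge $xy$ and one for $V(H)$. In step $n$, subdivide the arc of each cell into consecutive closed arcs for the cells and edges of the chain that replaces it. Do this so that cells receive arcs of length at most $2^{-n}$. Define $\sigma\colon S^1\to|H|$ on the arc of an edge as a homeomorphism onto this edge, following the direction of the chain.

Every other point $p\in S^1$ lies in the interiors of the arcs of a decreasing sequence of cells, one from each step. By compactness, some end lives in all these cells. It is unique, because a cell avoiding $S_n$ has all but finitely many of its vertices in one component of $H-S_n$. Let $\sigma(p)$ be this end. As the cells of each step are disjoint, $\sigma$ is injective, and its image contains every end.

Clearly, $\sigma$ is continuous at the points that it does not map to ends. Let $\sigma(p)=\omega$ be an end, and let $K$ be the component of $H-S_n$ in which $\omega$ lives. The cell of step $n$ in which $\omega$ lives has only finitely many vertices outside $K$. So at some later step, the cell in which $\omega$ lives lies in $K$. The arc of that cell is a neighbourhood of $p$ which $\sigma$ maps to the closure of $K$. Hence $\sigma$ is continuous, and its image is a circle through all the ends of $H$. By Theorem~\ref{sparse}~(iii), this gives the desired circle in~$|G|$.
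\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
Exhaust $V(G)$ by non-empty finite sets $S_0\subset S_1\subset\cdots$. Consider the components of the graphs $G-S_n$ in which no end from $\Psi$ lives, and let $\mathcal D$ be the set of the maximal ones. These are disjoint and pairwise non-adjacent. As $\Psi$ is closed, every end outside $\Psi$ lives in one of them.

For each $D\in\mathcal D$, choose a finite set $D'\subset V(D)$ with the following property. Whenever $U\subset V(D)$ has at most $|N(D)|$ vertices and two vertices of $N(D)$ are joined by a path through $D-U$, they are also joined by a path through $D'\sm U$. To construct $D'$, choose one path for each pair. Then, for each inner vertex of a chosen path, delete that vertex and repeat, down to depth $|N(D)|$. Let $D'$ consist of the inner vertices of all the paths chosen.

Let $G_1$ be the subgraph of $G$ induced by the sets $D'$ and the vertices outside $\bigcup\mathcal D$. It is connected, and all its rays lie in ends from $\Psi$. Every ray in an end from $\Psi$ has infinitely many vertices outside $\bigcup\mathcal D$. So by the star-comb lemma, every end in $\Psi$ contains a ray of $G_1$.

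Given a finite set $U\subset V(G_1)$, obtain $U'$ from it by replacing $U\cap D'$ with $N(D)$ whenever $|U\cap D'|>|N(D)|$. Then $|U'|\le|U|$. Vertices outside $\bigcup\mathcal D$ that lie in the same component of $G-U'$ also lie in the same component of $G_1-U$. Hence rays in distinct components of $G_1-U$ have their tails in distinct components of $G-U'$. It follows that every end in $\Psi$ includes exactly one end of $G_1$, and that the ends of $G_1$ form a $10^{20}$-tough set. Now Theorem~\ref{main} yields a circle in $|G_1|$ whose image in $|G|$ is as desired.
\end{proof}

We used countability twice: to find the families $\mathcal D_n$ in the proof of Theorem~\ref{sparse}, and to make the recursion in the proof of Theorem~\ref{scaffold} terminate. The second use is the serious one. Each step of that recursion turns just one subnode into a hub, which ensures that every pocket depends on a single hub. With uncountably many ends the recursion need not stop. If instead we made many hubs at once, a pocket could depend slightly on each of them, and Lemma~\ref{thicken} would no longer apply. We do not know how to overcome this.

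\end{document}
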